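\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title[Toroidal Dehn fillings at distance three]
{Toroidal Dehn fillings at distance three and tori with at most four punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a hyperbolic $3$-manifold has two toroidal Dehn fillings at distance at least $3$, then one of them contains an essential torus meeting the core of the attached solid torus in at most four points. Earlier bounds of this kind, due to Gordon, Teragaito, and Gordon and Wu, require distance at least $4$. The proof rests on an upper bound for the number of positive edges in an intersection graph, which is valid at every distance.
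\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, orientable $3$-manifold with a torus boundary component $T_0$. We assume that $M$ is \textit{hyperbolic}: the complement of its boundary tori has a complete hyperbolic metric of finite volume with totally geodesic boundary. For a slope $\gamma$ on $T_0$, let $M(\gamma)=M\cup V_\gamma$ be the Dehn filling, and let $K_\gamma$ be the core of the solid torus $V_\gamma$. The slope is \textit{toroidal} if $M(\gamma)$ contains an essential torus. Its \textit{hitting number} $h(\gamma)$ is then the least number of points in which an essential torus meets $K_\gamma$. We write $\Delta(\alpha,\beta)$ for the distance, or geometric intersection number, of two slopes.

Pairs of toroidal fillings are classified by studying graphs with $h(\alpha)$ and $h(\beta)$ vertices, and a basic step is to show that one of these numbers is small. Gordon \cite{Go} proved that $\Delta(\alpha,\beta)\le 8$, and that both numbers are at most two if $\Delta(\alpha,\beta)\ge 6$. Teragaito \cite{T} proved that if $\partial M=T_0$ and $\Delta(\alpha,\beta)=5$, then $M$ is a rational homology solid torus and one of the hitting numbers is at most two. Gordon and Wu \cite{GW2} classified all pairs at distance $4$ or $5$. They first show that one of the hitting numbers is at most four, and then that it is at most two \cite[Propositions 5.11 and 11.10]{GW2}. At distance $3$, there are results when one filling is reducible \cite{K,LOT} or annular \cite{LT}.

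In this paper we bound the hitting number at distance $3$, with no hypothesis on $\partial M$, on the homology of $M$, or on Klein bottles in the fillings.

\begin{theorem}\label{thm:main}
Let $M$ be a hyperbolic $3$-manifold, and let $\alpha,\beta$ be toroidal slopes on a torus component of $\partial M$ with $\Delta(\alpha,\beta)\ge 3$. Then
\[
\min\{h(\alpha),h(\beta)\}\le 4 .
\]
More precisely, one of the two slopes either has hitting number at most two, or has hitting number four, realized only by separating tori.
\end{theorem}

Only one of the two numbers can be bounded, as one sees from the tables of Martelli and Petronio \cite{MP}; see Section \ref{sec:proofs}. We have not been able to decide whether $4$ can be replaced by $2$ at distance $3$. Theorem \ref{thm:main} reduces this question to a separating torus with four punctures.

The method also gives a result at distance $2$.

\begin{corollary}\label{cor:fiber}
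Suppose that $M$ contains an essential punctured torus whose boundary curves lie on $T_0$, have slope $\alpha$, and are coherently oriented; for example, a fiber of genus one when $\partial M=T_0$. If $M(\beta)$ is irreducible and toroidal and $\Delta(\alpha,\beta)\ge2$, then $h(\beta)\le 4$.
\end{corollary}

Here is an outline. Tori with $s$ and $t$ punctures meet in $\Delta st/2$ arcs, and each arc is positive in exactly one of the two intersection graphs. We show that, unless the conclusion of Theorem \ref{thm:main} holds, each graph has at most $3st/4$ positive edges. Section \ref{sec:clusters} contains the topological part of the argument. It uses the clusters and the pairs of two-cornered faces that Hoffman \cite{Ho} and Lee, Oh and Teragaito \cite{LOT} employed for reducing spheres, together with cut-and-paste arguments in the manner of \cite{GL,W}. The edges are counted in Sections \ref{sec:consecutive} and \ref{sec:distant}, according to the position of the labels of Scharlemann cycles. At distance $3$ both bounds would have to be attained, and Section \ref{sec:proofs} shows that this is impossible.

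\section{Preliminaries}

Until the end of Section \ref{sec:distant}, we assume that $M(\beta)$ is irreducible and toroidal, with $t=h(\beta)\ge 3$. Write $K=K_\beta$. Let $\hT$ be an essential torus meeting $V_\beta$ in meridian disks $v_1,\dots,v_t$, numbered modulo $t$ along $K$. Then $T=\hT\cap M$ is essential in $M$. Let $S$ be any essential punctured torus in $M$ with boundary on $T_0$, of slope $\alpha\neq\beta$. Cap it off with meridian disks $u_1,\dots,u_s$ of $V_\alpha$, numbered in order, to obtain $\hS$. Put $\Delta=\Delta(\alpha,\beta)$.

Arrange that each $\partial u_y$ meets each $\partial v_x$ in $\Delta$ points, and that all components of $S\cap T$ are essential in both surfaces. The arcs of $S\cap T$ are the edges of graphs $G_S\subset\hS$ and $G_T\subset\hT$ with vertices $u_y$ and $v_x$. An endpoint in $\partial u_y\cap\partial v_x$ has \textit{label} $x$ in $G_S$ and label $y$ in $G_T$. Each vertex has the sign of its intersection with the core, and an edge is \textit{positive} if it joins vertices of the same sign. By the parity rule \cite{CGLS}, each edge is positive in exactly one graph.

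An \textit{$x$-edge} is a positive edge of $G_S$ with a label $x$, and an \textit{$\{x,x'\}$-edge} is a positive edge with labels $x$ and $x'$. Let $P$ be the number of positive edges of $G_S$, and $p(x)$ the number of $x$-edges. The two labels of a positive edge are distinct, so $2P=\sum_x p(x)$. If $\hT$ separates, they have opposite parity, and so
\begin{equation}\label{eq:parity}
P=\sum_{x\ \mathrm{odd}}p(x)=\sum_{x\ \mathrm{even}}p(x).
\end{equation}
We regard a set $\Gamma$ of edges of $G_S$ as a subgraph containing all the vertices. Since $\chi(\hS)=0$,
\begin{equation}\label{eq:euler}
\#\Gamma\le s+\#\{\text{disk faces of }\Gamma\}.
\end{equation}

A \textit{positive face} is a disk face of $G_S$ with only positive edges. If $\Gamma$ consists of positive edges, then each disk face of $\Gamma$ is a union of positive faces, glued in the pattern of a tree. Orient the boundary of each positive face so that the labels increase along its corners. A side of an edge then runs from a label $i$ to a label $j$. It is preceded by a corner $(i-1,i)$ and followed by a corner $(j,j+1)$. The opposite side runs from $j$ to $i$.

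A \textit{Scharlemann cycle} is a positive face all of whose corners are $(i,i+1)$ for one $i$. Its \textit{pair} is $\{i,i+1\}$, and its \textit{cocycle} is the subgraph of $G_T$ formed by its edges and $v_i,v_{i+1}$. An \textit{$S$-cycle} is a Scharlemann cycle of length two.

\begin{lemma}\label{lem:standard}
Let $\sigma$ be a Scharlemann cycle of $G_S$.
\begin{itemize}
\item[(1)] $\hT$ separates $M(\beta)$, and the cocycle of $\sigma$ does not lie in a disk in $\hT$.
\item[(2)] $\sigma$ is not extended; that is, the faces adjacent to $\sigma$ are not all bigons.
\end{itemize}
\end{lemma}

\begin{proof}
See \cite[Lemma 2.2]{GW1}, and also \cite[Section 3]{GL}.
\end{proof}

Let $a<b\le a+t$ be integers. An \textit{$[a,b]$-disk} is a disk face of the subgraph of all $a$-edges and $b$-edges in which every corner of $G_S$ is one of $(a,a+1),\dots,(b-1,b)$. Let $n[a,b]$ be the number of $[a,b]$-disks. Thus an $[i,i+1]$-disk is a Scharlemann cycle. An $[x,x+t]$-disk is called an \textit{$x$-face}, and \eqref{eq:euler} gives
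\begin{equation}\label{eq:p}
p(x)\le s+n[x,x+t].
\end{equation}
The next lemma refines the fact that an $x$-face contains a Scharlemann cycle \cite[Proposition 5.1]{HM}.

\begin{lemma}\label{lem:cut}
If $a<c<b$, every $[a,b]$-disk contains an $[a,c]$-disk or a $[c,b]$-disk. Hence $n[a,b]\le n[a,c]+n[c,b]$, and every $[a,b]$-disk contains a Scharlemann cycle with pair in $[a,b]$.
\end{lemma}

\begin{proof}
Read the labels at the corners of the disk as integers in $[a,b]$. Each side on its boundary starts at $b$ or ends at $a$, so it descends. Of the two sides of an interior edge, exactly one ascends. If there are $k$ interior $c$-edges, they cut the disk into $k+1$ pieces, so all boundary sides of some piece descend. Each arc in which this piece meets a vertex lies in $[a,c]$ or in $[c,b]$. An arc in $[a,c]$ is followed, after a descending side, by another arc in $[a,c]$. So all the arcs lie in the same interval.
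\end{proof}

\begin{proposition}\label{pro:nonsep}
If $\hT$ is non-separating, then $P\le st/2$.
\end{proposition}

\begin{proof}
There is no $x$-face by Lemmas \ref{lem:standard}(1) and \ref{lem:cut}. Apply \eqref{eq:p}.
\end{proof}

\section{Scharlemann cycles and clusters}\label{sec:clusters}

From here until the end of Section \ref{sec:distant}, we assume that $\hT$ is separating and $t\ge6$. Call the side of $\hT$ containing the corners $(1,2)$ \textit{black}, and the other side \textit{white}. The faces of $G_S$ are colored accordingly.

\subsection{Shortcuts}
For a surface $F\subset M(\beta)$, write $|F|$ for the number of points of $F\cap K$. Call a submanifold of $M(\beta)$ \textit{trivial} if it is a solid torus or a collar of a boundary torus. In a trivial submanifold, an incompressible annulus with boundary on the frontier is parallel into the frontier. By irreducibility and the minimality of $t$, a torus $F$ with $|F|<t$ which contains a non-contractible loop of $M(\beta)$ cuts off a trivial submanifold.

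Let $A\subset\hT$ be an essential annulus. A \textit{shortcut} for $A$ is an annulus $A'$, properly embedded in one side of $\hT$, with $\partial A'=\partial A$ and $|A'|\le|A|-2$. The torus $(\hT-A)\cup A'$ cuts off a trivial submanifold $Y$. Since $\hT$ is essential, $Y$ lies in that side. Let $X$ be the closure of the rest of that side; its frontier is $A\cup A'$. By minimality, $A'$ is not parallel to $A$ across $X$.

The shortcut is \textit{good} if $X$ is trivial. This is so whenever $|A|+|A'|<t$. A good shortcut is not parallel to $\hT-A$ across $Y$, for otherwise a side of $\hT$ would be trivial.

Two essential annuli in $\hT$ are \textit{nearly disjoint} if they are disjoint, or meet in one disk, which contains one vertex and is bounded by an arc from the boundary of each.

\begin{lemma}\label{lem:shortcut}
Let $A_1',A_2'$ be shortcuts for $A_1,A_2$.
\begin{itemize}
\item[(1)] Suppose that $A_1,A_2$ are disjoint, and that $A_1',A_2'$ are disjoint and on the same side. Then both shortcuts are good, and each annulus $U$ of $\hT-(A_1\cup A_2)$ has $|U|\le t/2-2$. There is no third annulus and shortcut on this side disjoint from these.
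\item[(2)] If $A_1,A_2$ are nearly disjoint and $A_1',A_2'$ are on opposite sides, then the shortcuts are not both good.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_i,Y_i$ be the submanifolds determined by $A_i'$.

(1) The annulus $A_1'$ cuts $Y_2$ into $X_1$ and a region $Q$. It is parallel into the frontier of $Y_2$, and not across $X_1$. So $Q$ is a solid torus on which all our annuli are longitudinal, and $X_1\cong Y_2$ is trivial. The same holds for $X_2$. Pushing $U$ across $Q$ replaces it by an annulus with at most $t-|U|-4$ punctures, whence $|U|\le t/2-2$. A third shortcut would lie in $Q$, and so would be parallel to its annulus.

(2) If $A_1$ meets $A_2$, slide $\partial A_1'$ across the common disk. This makes the annuli disjoint, lowers $|A_1|$ by one and raises $|A_1'|$ by one. In either case the torus $(\hT-A_1-A_2)\cup A_1'\cup A_2'$ has at most $t-2$ punctures. It divides $M(\beta)$ into $Y_1\cup_{A_2}X_2$ and $Y_2\cup_{A_1}X_1$. If both shortcuts are good, the gluing annulus is not parallel into the frontier in either part. Then neither part is trivial, a contradiction.
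\end{proof}

Suppose that the cocycle of a Scharlemann cycle $\sigma$, with pair $\{i,i+1\}$, lies in an annulus. This happens, for example, if it is disjoint from another cocycle. Let $A(\sigma)$ be a regular neighborhood of the union of the cocycle and its bigon faces. Tube this annulus along $\partial V_\beta$ from $v_i$ to $v_{i+1}$, and compress along $\sigma$. The result is a shortcut for $A(\sigma)$, and we call $\sigma$ \textit{good} if this shortcut is good.

Thus $\sigma$ is good if $|A(\sigma)|\le t/2$. It is also good if its length is at most three (compare \cite[Lemma 3.7]{GL}). Indeed, one of the two parallel classes of edges in the cocycle is then a single edge, so $X$ is a genus two handlebody with a $2$-handle attached along a primitive curve.

We shall also use the following observation. If a family of edges joins two vertices of $G_T$ of opposite signs and lies in an annulus, then the edges meet the two vertices in the same cyclic order, the curves $\partial v_x$ being oriented coherently on $T_0$. Corners preserve this order too. Consequently:
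\begin{itemize}
\item[($*$)] If the cocycles of some Scharlemann cycles with a common pair lie together in an annulus, then passing to the next edge (or corner) in each cycle is a rotation of the cyclically ordered set of all their edges (or corners).
\end{itemize}

We need the following form of the usual restriction on the pairs of Scharlemann cycles; compare \cite[Lemma 2.3]{GW2}.

\begin{lemma}\label{lem:pairs}
Either the pairs of all Scharlemann cycles lie within four consecutive labels, or exactly two pairs occur.
\end{lemma}

\begin{proof}
If at least three pairs occur, there are cycles $\sigma,\sigma'$ of the same color with disjoint pairs. By Lemma \ref{lem:shortcut}(1) they are good, and a cycle $\sigma''$ with any other pair has the other color. Suppose that the pair of $\sigma''$ misses that of $\sigma'$. Some vertex of its cocycle lies in a face $U$ of the union of the other two cocycles, and then so do all its edges. By Lemma \ref{lem:standard}(1), $U$ is an annulus. Hence $|A(\sigma'')|\le|U|+1<t/2$, and $\sigma''$ is good, contrary to Lemma \ref{lem:shortcut}(2). So the pair of $\sigma''$ meets both of the other pairs, and the lemma follows.
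\end{proof}

\subsection{Clusters}
A \textit{cluster on $\{i,i+1\}$} is an $[i-1,i+2]$-disk which is not a Scharlemann cycle. We describe a cluster $C$ on $\{1,2\}$. Its black faces are Scharlemann cycles with pair $\{1,2\}$, and there is at least one, by Lemma \ref{lem:cut}. Their edges are the interior edges of $C$. Each white face has corners of both kinds $(0,1)$ and $(2,3)$, and so has a $\{1,2\}$-edge and a $\{0,3\}$-edge. Any other edge of $C$ is a $\{0,1\}$-edge or a $\{2,3\}$-edge; we call it an \textit{extra edge}.

\begin{lemma}\label{lem:extra}
Every cluster has an extra edge.
\end{lemma}

\begin{proof}
Suppose that a cluster $C$ on $\{1,2\}$ has none. Then $\partial C$ consists of $m$ arcs running from label $0$ to label $3$, alternating with $\{0,3\}$-edges. The leaves of the dual tree of $C$ are white bigons.

Suppose first that the $\{0,3\}$-edges of $C$ do not lie in a disk in $\hT$. Then they lie in an annulus, and so do the $\{1,2\}$-edges. Each of these two families defines a permutation of the $m$ arcs which preserves their cyclic order on $T_0$, and so is a rotation. A white bigon shows that the rotations agree at one arc. Hence they are equal, and all white faces are bigons, contrary to Lemma \ref{lem:standard}(2).

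So the $\{0,3\}$-edges lie in a disk. Close up the arc of $K$ from $v_0$ to $v_3$ in this disk to obtain a loop. Its $m$th power is homotopic to $\partial C$. Since $\pi_1M(\beta)$ is torsion-free, the loop is contractible. It follows that the $\{1,2\}$-edge of each white bigon is homotopic, relative to $v_1\cup v_2$, to the arc of $K$ from $v_1$ to $v_2$. As the dual graph of $C$ is a tree, some Scharlemann cycle $\sigma$ in $C$ has all but at most one of its edges on white bigons. The disk $\sigma$ shows that the remaining edge is homotopic to the same arc. Since $\hT$ is incompressible, the cocycle of $\sigma$ lies in a disk, a contradiction.
\end{proof}

The choice of two faces in the next proof is modelled on Hoffman's seemly pair \cite{Ho}.

\begin{lemma}\label{lem:seemly}
Let $C$ be a cluster on $\{1,2\}$, and let $\sigma'$ be a Scharlemann cycle whose pair misses $\{0,1,2\}$. Then $\sigma'$ has pair $\{3,4\}$, and $C$ has a $\{2,3\}$-edge.
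\end{lemma}

\begin{proof}
Suppose not. Let $\Lambda$ be the union of the cocycles of the $k$ Scharlemann cycles in $C$, let $m\ge2k$ be its number of edges, and let $\Lambda'$ be the cocycle of $\sigma'$. These graphs lie in disjoint annuli. All boundary edges of $C$ lie in the face $E$ of $\Lambda\cup\Lambda'$ containing $v_0$: either $v_3$ also lies in $E$, or all these edges meet $v_0$. By Lemma \ref{lem:extra}, $E$ abuts $\Lambda$.

Number the edges of $\Lambda$ cyclically as $e_i$, $i\in\mathbb{Z}/m$, so that $E$ lies between $e_0$ and $e_1$. By ($*$), the edges $e_i$ with $i\equiv j \pmod k$ form a Scharlemann cycle $\sigma_j$. The cluster has $m-k+1$ white faces, and each $e_i$ lies on just one of them. So for $0\le j\le k$ there is a white face $f_j$ whose $\{1,2\}$-edges are all among $e_{j-k+1},\dots,e_j$. Let $\nu_j$ be the number of edges of $f_j$ among $e_1,\dots,e_k$. Since $\nu_0=0<\nu_k$, we can fix $j\geq 1$ with $\nu_{j-1}\ne\nu_j$.

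Let $E'\supset E$ be the face of the union of $\Lambda'$ and the cocycle of $\sigma_j$ that lies between $e_{j-k}$ and $e_j$. It is a bigon or an annulus. Let $F$ be a regular neighborhood of $E'\cup e_{j-k}\cup e_j\cup v_1\cup v_2$. In the annulus case, retract $F$ from $\Lambda'$, but keep $v_3$ in $F$ if $v_3$ belongs to $\Lambda'$. Then $F$ is a disk, or an essential annulus nearly disjoint from $A(\sigma')$. It contains $v_0,\dots,v_3$ and all edges of $f_{j-1}$ and $f_j$, and $|F|\le|E'|+3$.

Tube $F$ along $\partial V_\beta$ from $v_0$ to $v_1$ and from $v_2$ to $v_3$. On the resulting surface of genus two, each of $\partial f_{j-1}$ and $\partial f_j$ crosses each of $\partial v_0,\dots,\partial v_3$, always in the same direction. In particular both curves are non-separating. They do not cobound an annulus. For such an annulus would be cut by the $\partial v_i$ into rectangles, which would pair off the $\{1,2\}$-edges of the two faces. A rectangle does not contain $v_0$, so paired edges would both lie among $e_1,\dots,e_j$ or both among $e_{j-k},\dots,e_0$. This would give $\nu_{j-1}=\nu_j$.

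Compress along $f_{j-1}$ and $f_j$, and discard any closed component; such a component is a torus, by what we have just shown. If $F$ is an annulus, its boundary curves remain in one component, since otherwise one of them would bound a disk. Thus we obtain a surface $F'\cong F$ in the white side with $\partial F'=\partial F$ and $|F'|\le|F|-4$. If $F$ is a disk, this contradicts irreducibility and the minimality of $t$. So $F'$ is a shortcut.

If $\sigma'$ is black, Lemma \ref{lem:shortcut}(1), applied to $\sigma_j$ and $\sigma'$, shows that $\sigma'$ is good and $|E'|\le t/2-2$. Then $|F|+|F'|\le t-2$, so $F'$ is good. This contradicts Lemma \ref{lem:shortcut}(2).

If $\sigma'$ is white, then $v_3$ is not in $\Lambda'$, and we apply Lemma \ref{lem:shortcut}(1) to $F$ and $A(\sigma')$. It shows that $\sigma'$ is good, and that at most $t/2-2$ vertices lie in the bigons of the cocycle of $\sigma_j$. Then $|A(\sigma_j)|\le t/2$, so $\sigma_j$ is good, again contradicting Lemma \ref{lem:shortcut}(2).
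\end{proof}

\begin{lemma}\label{lem:adjacent}
\begin{itemize}
\item[(1)] Let $\sigma_1,\sigma_2$ be Scharlemann cycles with pairs $\{1,2\}$, $\{2,3\}$, whose edges do not interleave around $v_2$. Then their cocycles lie in annuli, and the cycles are not both good.
\item[(2)] Suppose that there are a cluster on $\{1,2\}$ without $\{2,3\}$-edges and a cluster on $\{2,3\}$ without $\{1,2\}$-edges. Then $t\ge8$, and some Scharlemann cycle has length at least four.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The cocycles can be pulled apart at $v_2$. So $A(\sigma_1)$ and $A(\sigma_2)$ are defined and nearly disjoint. Apply Lemma \ref{lem:shortcut}(2).

(2) Take Scharlemann cycles $\sigma_1,\sigma_2$ in the two clusters, and suppose that two edges of $\sigma_1$ alternate with two edges of $\sigma_2$ around $v_2$. Follow the four corners $(2,3)$ that start at these edges. At $v_3$ we find two $\{0,3\}$-edges alternating with two edges of $\sigma_2$, so these $\{0,3\}$-edges form an essential loop in $\hT$. Following the corners $(1,2)$ instead, we find a loop of two $\{1,4\}$-edges which crosses a loop of two edges of $\sigma_1$ exactly once. The first loop is disjoint from the last two, whose complement is a disk. This is impossible.

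Hence (1) applies, and some $\sigma_i$ is not good. It has length at least four, and $|A(\sigma_i)|>t/2$. By Lemma \ref{lem:extra}, each of $v_0,v_4$ is joined to both $v_1$ and $v_3$. So $A(\sigma_1)$ misses $v_0,v_3,v_4$, and $A(\sigma_2)$ misses $v_0,v_1,v_4$. Thus $t/2<t-3$.
\end{proof}

\section{The case where the pairs lie within four consecutive labels}\label{sec:consecutive}

In this section we assume that the pair of every Scharlemann cycle is $\{1,2\}$, $\{2,3\}$ or $\{3,4\}$. If only one pair occurs, we number it $\{2,3\}$. If just two occur and they share a label, we number them $\{1,2\}$ and $\{2,3\}$, which can be done in two ways. Consider the condition
\begin{itemize}
\item[(R)] every cluster on $\{1,2\}$ or $\{3,4\}$ has a $\{2,3\}$-edge.
\end{itemize}
If both $\{1,2\}$ and $\{3,4\}$ occur, (R) holds by Lemma \ref{lem:seemly} and its mirror image. So by Lemma \ref{lem:adjacent}(2) we may assume (R), except when the pairs are $\{1,2\}$ and $\{2,3\}$, $t\ge8$, and some Scharlemann cycle has length at least four.

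Let $\Theta$ consist of $\{1,2\},\{2,3\},\{3,4\}$, together with $\{0,1\}$ in the exceptional case. Let $\Gamma$ be the set of positive edges whose label set belongs to $\Theta$. Then $\Theta$ consists of at most $t/2$ consecutive pairs. By Lemma \ref{lem:extra} and (R), every cluster has an extra edge in $\Gamma$.

The next proof orders the corners, in the spirit of the arguments of Duncan and Howie \cite{DH} and Louder and Wilton \cite{LW}.

\begin{lemma}\label{lem:height}
Every disk face of $\Gamma$ is a Scharlemann cycle.
\end{lemma}

\begin{proof}
Choose an irrational $c$ with $|i-c|<t/4$ for all $\{i,i+1\}\in\Theta$. Put $\theta=\pi/t$, and give the corner $(i,i+1)$ the height $\eta(i)=-\sin(2\theta(i-c))$. These $t$ heights are distinct. Say that a side of a positive face \textit{rises} if the following corner is higher than the preceding one. For an edge with labels $i<j<i+t$, the changes of height along its two sides are
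\begin{align*}
\eta(j)-\eta(i-1)&=-2\cos(\theta(i+j-1-2c))\,\sin(\theta(j-i+1)),\\
\eta(i)-\eta(j-1)&=2\cos(\theta(i+j-1-2c))\,\sin(\theta(j-i-1)).
\end{align*}
Both sines are non-negative, so at most one side rises. For an edge of $\Gamma$ we can take $j=i+1$ with the cosine positive, so neither side rises.

A disk face of $\Gamma$ made of $k$ positive faces has $k-1$ interior edges. Hence one of these faces has no rising side, and all its corners have the same height. It is a Scharlemann cycle. Its edges belong to $\Gamma$, so it is the whole disk.
\end{proof}

Put
\[
d_1=n[1,5],\quad d_2=n[1,2]+n[2,5],\quad d_3=n[0,3]+n[3,4],\quad d_4=n[0,4],
\]
and $z=n[0,5]$. Call the labels $5,\dots,t$ \textit{far}. There is no $[a,b]$-disk unless $[a,b]$ contains the pair of a Scharlemann cycle. So Lemma \ref{lem:cut} and \eqref{eq:p} give
\begin{equation}\label{eq:d}
z\le d_x,\quad p(x)\le s+d_x\quad(1\le x\le4),\qquad p(x)\le s+z\quad(x\text{ far}).
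\end{equation}

\begin{lemma}\label{lem:d}
$d_1+d_3\le s$, and equality implies that all Scharlemann cycles are $S$-cycles. If \textup{(R)} holds, then also $d_2+d_4\le s$.
\end{lemma}

\begin{proof}
The \textit{inner face} of an $\{i,i+1\}$-edge is the face on the side with two corners $(i,i+1)$. Call an edge of $\Gamma$ \textit{free} if its inner face is not a Scharlemann cycle. Suppose that there are $N$ Scharlemann cycles and $e$ free edges. By Lemma \ref{lem:height} and \eqref{eq:euler}, we have $2N+e\le\#\Gamma\le s+N$. Thus $N+e\le s$, with equality only if all the cycles have length two.

The sum $d_1+d_3$ counts each Scharlemann cycle once. It also counts the clusters on $\{1,2\}$, and the $[1,5]$-disks $D$ which are not Scharlemann cycles. Such a $D$ contains no Scharlemann cycle with pair $\{1,2\}$ and no corner $(0,1)$, so it shares no face with a cluster on $\{1,2\}$. It therefore suffices to show that each of these disks contains the inner face of a free edge.

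This is true of every cluster, because it has an extra edge in $\Gamma$. By Lemma \ref{lem:cut}, $D$ contains a $[2,5]$-disk. If this is a cluster on $\{3,4\}$, we are done. Otherwise it is a Scharlemann cycle $\sigma$ with pair $\{2,3\}$. All $\{2,3\}$-edges of $D$ are interior edges, so we may assume that none is free. Then the faces reached from $\sigma$ by crossing $\{2,3\}$-edges form a cluster on $\{2,3\}$ in $D$, and we are done again.

The last assertion follows by the symmetry $x\mapsto5-x$.
\end{proof}

Let $a(x,y)$ be the number of points of $\partial v_x\cap\partial u_y$ which are endpoints of positive edges of $G_S$. Thus $p(x)=\sum_y a(x,y)$.

\begin{proposition}\label{pro:consecutive}
In the present case $P\le3st/4$. If equality holds, then:
\begin{itemize}
\item[(1)] all Scharlemann cycles are $S$-cycles, \textup{(R)} holds, and $z=s/2$;
\item[(2)] $p(x)=3s/2$ for all $x$;
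\item[(3)] there is a set $I$ of $t-2$ labels such that, for each $y$, the number $a(x,y)$ is independent of $x\in I$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:d} and Lemma \ref{lem:d}, $z\le s/2$. Summing over the odd labels in \eqref{eq:parity},
\[
P\le \frac{st}{2}+d_1+d_3+\Bigl(\frac t2-2\Bigr)z\le\frac{3st}{4}.
\]

Suppose that equality holds. Then $z=s/2$ and $d_1+d_3=s$, which gives (1). It follows that every $d_x$ equals $s/2$, and \eqref{eq:parity} gives (2). For each far $x$ there are at least $s/2=z$ $x$-faces, by \eqref{eq:p}, and each contains a $[0,5]$-disk. Hence every $[0,5]$-disk lies in an $x$-face, for every far $x$.

We claim that each $[0,5]$-disk $D$ has at least three corners $(2,3)$. By (R), this is true if $D$ contains a cluster on $\{1,2\}$ or $\{3,4\}$. Suppose that $D$ contains an $S$-cycle with pair $\{2,3\}$, and no further corner $(2,3)$. Then this $S$-cycle and its two neighbors form a cluster on $\{2,3\}$. Across an extra edge of this cluster, $D$ has another corner $(2,3)$, a contradiction. In the remaining case $D$ contains no $[0,3]$-disk and no $[2,5]$-disk. By Lemma \ref{lem:cut}, it contains $S$-cycles with pairs $\{1,2\}$ and $\{3,4\}$. Since the dual graph is a tree, these have at least three neighbors in all, and each neighbor has a corner $(2,3)$. This proves the claim.

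Let $m(y)$ be the number of corners $(2,3)$ at $u_y$ which lie in $[0,5]$-disks. Then $\sum_y m(y)\ge3s/2$. Take one of these corners, and number the endpoints around $u_y$ by consecutive integers so that the corner runs from $2$ to $3$. We show that the edges at the $t-2$ positions in
\[
I=\{4-t/2,\dots,t/2+1\}
\]
are positive. We may assume that $u_y$ meets a negative edge. Let $\ell\le2$ be least such that the edges at $\ell,\dots,2$ are positive. For each far $x$ our corner lies in an $x$-face, so one of these edges is an $x$-edge. There are $t-4\ge2$ far labels, so $\ell\le1$. These edges have at most $2(3-\ell)$ ends, two of which have labels $1$ and $2$. Hence $4-2\ell\ge t-4$, that is, $\ell\le4-t/2$. The positions $3,\dots,t/2+1$ are treated in the same way.

Thus $a(x,y)\ge m(y)$ for $x\in I$. Summing over $y$ and using (2), we obtain $a(x,y)=m(y)$.
\end{proof}

\section{The case where there are two distant pairs}\label{sec:distant}

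By Lemma \ref{lem:pairs}, it remains to treat the case where exactly two pairs $\{1,2\}$ and $\{k,k+1\}$ occur, with $4\le k\le t-2$.

\begin{proposition}\label{pro:distant}
In this case too, $P\le3st/4$. If equality holds, then $t=8$ and $k=5$, there are $s$ $S$-cycles with each pair, and they contain all positive edges with a label $1$, $2$, $5$ or $6$.
\end{proposition}

\begin{proof}
There is no cluster, by Lemma \ref{lem:seemly}. The intervals $[0,3]$ and $[k-1,k+2]$ have disjoint interiors modulo $t$. Apply Lemma \ref{lem:cut} to an $x$-face, at their endpoints. We find in it a $J$-disk, where $J$ contains one of the pairs, and is either one of these intervals or a part of one cut off by $x$. In the first case we would have a cluster. So $x$ belongs to the pair, and the $x$-face is a Scharlemann cycle.

Let $N,N'$ be the numbers of Scharlemann cycles with the two pairs. By \eqref{eq:p}, we have $p(x)\le s+N$ for $x=1,2$, $p(x)\le s+N'$ for $x=k,k+1$, and $p(x)\le s$ otherwise. Hence
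\[
P\le st/2+N+N'.
\]
If all cycles with the first pair have length at least $r$, then $rN\le p(1)$, and so $N\le s/(r-1)$. The same holds for $N'$.

If the pairs have different colors, Lemma \ref{lem:shortcut}(2) shows that all cycles with one of them have length at least four. Then $N+N'\le4s/3<st/4$. If they have the same color, then $k$ is odd, so $t\ge8$ and $N+N'\le2s\le st/4$. Equality requires $t=8$, $k=5$ and $N=N'=s$, and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:loops}
Suppose that equality holds in Proposition \ref{pro:distant}, and that $\Delta=3$. Then there is an essential loop at every vertex of $G_S$, and at most six edges cross each annulus between the loops at neighboring vertices.
\end{lemma}

\begin{proof}
We have $P=6s$. Besides the edges of the $2s$ $S$-cycles there are $2s$ positive edges, with labels in $\{3,4,7,8\}$; call them \textit{ordinary}. By \eqref{eq:euler} there are at least $5s$ positive faces. A black positive face other than an $S$-cycle has only ordinary edges, so there are at most $s$ of these. Around a white positive face, ordinary edges alternate with edges of $S$-cycles, so there are at most $2s$ of these. Both bounds are therefore attained, and every ordinary edge lies between a black bigon and a white bigon.

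Thus we have $s$ families of six parallel edges, each with an $S$-cycle on both sides. They are disjoint by Lemma \ref{lem:standard}(2). Each has labels $1,\dots,6$ at one end and $5,\dots,10$ at the other.

Index the corners $(5,6)$ by $\mathbb{Z}/3s$, in their cyclic order on $T_0$. Two of them lie at the same vertex exactly when their indices agree modulo $s$. Give the index $i$ to the corner $(1,2)$ lying four steps before the corner $(5,6)$ of index $i$. Since $\Delta=3$, the corner $(1,2)$ lying four steps after it has index $i+s$, for a suitable direction of the indexing. Let $a_j,b_j$ be the indices of the corners $(5,6)$ at the first and second ends of the $j$th family. Put $A=\{a_j\}$ and $B=\{b_j\}$. The two $S$-cycles of this family have corners $a_j,b_j$ and $a_j,b_j+s$, respectively. By ($*$), the points $a_j,b_j$ are antipodal in the cyclically ordered set $A\cup B$, and $a_j,b_j+s$ are antipodal in $A\cup(B+s)$.

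Fix $j$. Rotate $B$ continuously to $B+s$, either forward by $s$ or backward by $2s$, in the direction in which $b_j$ avoids $a_j$. Consider the number of points of the two sets in the open arc from $a_j$ to the moving point $b_j$. It changes when $b_j$ passes a point of $A$, or a point of $B$ passes $a_j$, and all these changes have the same sign. It equals $s-1$ at the beginning and at the end. So $b_j$ passes no point of $A$. The rotation must be forward, since otherwise only $s-1$ positions would be left for $A$.

Therefore $A$ misses $B+\{0,1,\dots,s\}$. This set has more than $2s$ elements unless $B$ is an interval. So $B$ is an interval and $A=B-s$. The antipodal pairing now gives $b_j=a_j+s$.

Hence each family consists of loops, and there is one family at each vertex. Among the $24$ endpoints at that vertex, it occupies the positions $1,\dots,6$ and $13,\dots,18$, leaving six on each side. The loops are essential in $\hS$, because an innermost inessential one would enclose no vertex.
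\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that one filling is reducible. Then $\Delta=3$ by \cite{O,W}, and a toroidal slope at distance $3$ from a reducible one has hitting number two \cite[Theorem 1.3]{LOT}; see also \cite[Lemma 3.1]{K}. So we may assume that both fillings are irreducible.

If the theorem fails, we can choose essential tori $\hS,\hT$ realizing $s=h(\alpha)\ge3$ and $t=h(\beta)\ge3$, each of which is non-separating or has at least six punctures. The preceding results then apply to both graphs. By Propositions \ref{pro:nonsep}, \ref{pro:consecutive} and \ref{pro:distant}, each graph has at most $3st/4$ positive edges. By the parity rule they have $\Delta st/2$ in all. Hence $\Delta=3$ and both bounds are attained. In particular both tori separate, and $s,t\ge6$.

\medskip
\textsc{Case (1).} Both graphs are as in Section \ref{sec:consecutive}.

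For $G_T$, the role of $a(x,y)$ is played by $3-a(x,y)$. Let $I,I'$ be the sets of $t-2$ and $s-2$ labels given by Proposition \ref{pro:consecutive}(3). Then $a(x,y)$ is constant on $I\times I'$. Exchanging $\alpha$ and $\beta$ if necessary, we may assume that this constant is at least $2$.

By Proposition \ref{pro:consecutive}(2) for $G_T$, we have $\sum_x a(x,y)=3t/2\ge9$ for each $y$. The two labels outside $I$ contribute at most $6$. So $a(x,y)\ge1$ for all $x\in I$ and all $y$. For $x\in I$ we obtain
\[
3s/2=p(x)\ge2(s-2)+2 .
\]
Thus $s\le4$, a contradiction.

\medskip
\textsc{Case (2).} One of the graphs, say $G_S$, is as in Section \ref{sec:distant}.

Then $t=8$. By Lemma \ref{lem:loops}, each vertex of $G_S$ is joined to at most two others, one on each side of its loops, and to each by at most six edges. In particular $G_T$ has at most three $S$-cycles with any given pair. Equality in Proposition \ref{pro:distant} would give eight, so $G_T$ is as in Section \ref{sec:consecutive}. Number its labels as there. By Proposition \ref{pro:consecutive}(1), it satisfies (R), all its Scharlemann cycles are $S$-cycles, and it has four $[0,5]$-disks.

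Two distinct pairs of $S$-cycles in $G_T$ cannot share a label. For their cocycles would lie on opposite sides of the loops at the common vertex, contrary to Lemma \ref{lem:adjacent}(1). So the pairs are $\{2,3\}$ alone, or $\{1,2\}$ and $\{3,4\}$. In the latter case there is no cluster on $\{3,4\}$, since by (R) the vertex $u_2$ would be joined to $u_1$, $u_3$ and $u_5$. There is then no $[2,5]$-disk. In both cases Lemma \ref{lem:cut} shows that the four $[0,5]$-disks contain four $S$-cycles with the same pair, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fiber}]
Let $S$ be the given punctured torus. All edges of $G_S$ are positive, so $P=\Delta st/2\ge st$. If $h(\beta)\ge5$, this contradicts Proposition \ref{pro:nonsep}, \ref{pro:consecutive} or \ref{pro:distant}.
\end{proof}

Finally, we explain why Theorem \ref{thm:main} concerns only one of the two slopes. Let $N$ be the exterior of the three-component chain link, with the conventions of \cite{MP}, and let $n\ge6$. By \cite[Theorems 1.2 and 1.3]{MP}, $M=N(n,2-n)$ is hyperbolic, $M(-3)$ is toroidal, and $M(0)$ is the Seifert manifold $(S^2,(2,-1),(3,1),(6,1))$. This is a torus bundle whose only essential torus is the fiber. The linking matrix of the surgery has diagonal $(0,n,2-n)$ and all other entries $1$, and its kernel is generated by $(1-n,1,-1)$. So the core $K_0$ has algebraic intersection number $\pm(n-1)$ with the fiber. Thus $h(0)\ge n-1$, while $\Delta(0,-3)=3$.

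\end{document}
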